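\documentclass[a4paper, 12pt]{article}

\usepackage[sort&compress]{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\chisq}{\mathsf{ChiSq}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A change-of-variables proof of empirical Bayes posterior concentration in sparse linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Martin, Mess, and Walker showed that, in the $p \gg n$ normal linear model, a prior centered on least squares estimates and updated with a fractional likelihood gives a posterior that concentrates under prediction loss. We give a simpler proof of this theorem. The dependence of the prior on the data, previously handled with H\"older's inequality, is removed by one affine substitution, at the cost of a Jacobian determinant. The theorem is recovered in full, under a weaker condition on the prior for the model size. Results on dimension, estimation, and model selection follow quickly.

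\smallskip

\emph{Keywords and phrases:} Change of variables; concentration rate; data-dependent prior; fractional likelihood; regression.
\end{abstract}

\section{Introduction}
\label{S:intro}

Suppose that an $n$-vector of responses follows the linear model
\begin{equation}
\label{eq:reg}
Y = X\beta + \sigma z, \qquad z \sim \nm_n(0,I),
\end{equation}
where $X$ is a fixed $n \times p$ matrix with $p \gg n$, the scale $\sigma > 0$ is known, and $\beta$ is sparse. For this problem, \citet{mmw} proposed to center a conjugate normal prior on the least squares estimator in each submodel, and to update it with the likelihood raised to a power $\alpha \in (0,1)$. Their main result, Theorem~1, gives the concentration rate of the resulting posterior under prediction loss. It holds for every $\alpha \in (0,1)$ and every prior precision, and the prior on the model size is subject to a single growth condition.

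The difficulty in the proof is that the prior and the likelihood depend on the same data. \citet{mmw} separate the two by H\"older's inequality with an auxiliary exponent. They evaluate one factor as a R\'enyi divergence and the other through a non-central chi-square moment generating function, and then carry out a further normal integration over the coefficients. The H\"older step is retained in the general theory of \citet{martin.walker} and in the piecewise polynomial model of \citet{liu.martin.shen}. \citet{fang.ghosh}, who allow unknown variance, avoid it by first proving dimension and selection bounds, for a specific prior and under extra growth conditions. Oracle inequalities for related data-dependent distributions are given by \citet{belitser.ghosal} and \citet{belitser.nurushev}. Closely related too is the deviation bound for exponential weights in \citet[][Theorem~2]{dai}, whose temperature condition corresponds to $\alpha \leq 1/32$.

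When the prior is free of data, matters are much easier. An exponential moment of the loss can be computed exactly \citep{zhang, bpy}, and in model \eqref{eq:reg} this amounts to the fact that a shifted normal density integrates to one. Our observation is that the same computation works for the empirical prior. In a submodel of size $s$, the shift now depends on the noise, but only through a projection of rank $s$. So the integral is still known: it is the reciprocal of a determinant, $(1-\alpha)^{-s}$. Such determinants are classical in the transformation of Gaussian measures \citep{cameron.martin, ramer}, though we have not seen them used for empirical priors. Only the elementary formula for an affine substitution in $\RR^n$ is needed here.

Section~\ref{S:model} recalls the model. The complete proof of the main theorem is in Sections~\ref{SS:setup}--\ref{SS:prediction}. We keep the split into a numerator and a denominator from \citet{mmw}, and their denominator bound, which we reprove in a few lines. The new part is Lemma~\ref{lem:numerator}, which replaces their treatment of the numerator. Sections~\ref{SS:dimension}--\ref{SS:selection} record consequences for dimension, estimation, and selection, and Section~\ref{S:discuss} concludes. The Appendix compares our hypotheses with the original ones.

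\section{The empirical Bayes model}
\label{S:model}

\subsection{The prior}

Let $R \leq n$ be the rank of $X$. For $S \subseteq \{1,\ldots,p\}$, let $X_S$ consist of the columns of $X$ indexed by $S$, and let $P_S$ be the orthogonal projection onto their span. As in \citet{mmw}, $X_S$ is assumed to have full column rank whenever $|S| \leq R$. Given a mass function $f_n$ on $\{0,1,\ldots,R\}$, model $S$ receives prior probability
\[ \pi(S) = \textstyle\binom{p}{|S|}^{-1} f_n(|S|). \]
Under the conditional prior $\Pi_S$, the coefficients outside $S$ are zero and
\[ \beta_S \sim \nm_{|S|}\bigl(\hat\beta_S, \gamma^{-1}(X_S^\top X_S)^{-1}\bigr), \]
where $\hat\beta_S$ is the least squares estimator in model $S$ and $\gamma > 0$. The empirical prior is the mixture $\Pi = \sum_S \pi(S) \, \Pi_S$. All sums over models are restricted to $|S| \leq R$.

\subsection{The posterior distribution}

Let $L_n(\beta) = \nm_n(Y \mid X\beta, \sigma^2 I)$ be the likelihood, let $\beta^\star$ be the true coefficient vector, and put $R_n = L_n(\beta)/L_n(\beta^\star)$. For $\alpha \in (0,1)$, the posterior is proportional to $L_n(\beta)^\alpha \, \Pi(d\beta)$, that is,
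\begin{equation}
\label{eq:post}
\Pi^n(B) = \frac{1}{D_n} \sum_S \pi(S) \int_B R_n^\alpha \, d\Pi_S,
\end{equation}
where $D_n = \sum_S \pi(S) D_n(S)$ and $D_n(S) = \int R_n^\alpha \, d\Pi_S$.

\section{Posterior concentration rates}
\label{S:theory}

\subsection{Setup}
\label{SS:setup}

Write $S_\beta = \{j : \beta_j \neq 0\}$, $S^\star = S_{\beta^\star}$, and $s^\star = |S^\star|$. The constants $(\alpha, \gamma, \sigma)$ are fixed. The design, $f_n$, and $\beta^\star$ may vary with $n$, subject to $s^\star \leq R \leq n = o(p)$ and $f_n(s^\star) > 0$. Norms are Euclidean, and $g$ is the standard normal density on $\RR^n$. Set
\[ \tau = \gamma\sigma^2, \qquad z = \sigma^{-1}(Y - X\beta^\star), \qquad u = \sigma^{-1} X(\beta-\beta^\star). \]
Then $z$ has density $g$, the prediction loss is $\sigma^2\|u\|^2$, and
\[ R_n = g(z-u)/g(z) = e^{\frac12\{\|z\|^2 - \|z-u\|^2\}}. \]

Under $\Pi_S$, the vector $X\beta$ is normal with mean $P_S Y$ and covariance $\gamma^{-1}P_S$. Hence integrating a function of $u$ against $\Pi_S$ is the same as substituting
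\begin{equation}
\label{eq:u}
u = P_S(z + \tau^{-1/2} w) - v_S, \qquad v_S = \sigma^{-1}(I-P_S)X\beta^\star,
\end{equation}
and averaging over a standard normal $n$-vector $w$, independent of $z$. Note that $v_S$ is non-random and $P_S v_S = 0$. The only moment formula we use is
\begin{equation}
\label{eq:chisq}
\E(e^{-tV/2}) = (1+t)^{-s/2}, \qquad V \sim \chisq(s), \quad t \geq 0.
\end{equation}

\subsection{A preliminary result}
\label{SS:prelim}

The denominator is bounded below because least squares in the true model fits at least as well as $\beta^\star$ does.

\begin{lem}
\label{lem:denominator}
Let $c = \frac12\log(1+\alpha/\tau)$. Then
\begin{equation}
\label{eq:marginal}
D_n(S) = e^{-c|S|} \, e^{\frac{\alpha}{2}\{\|z\|^2 - \|(I-P_S)z + v_S\|^2\}}.
\end{equation}
In particular, $D_n \geq \pi(S^\star) e^{-cs^\star}$.
\end{lem}

\begin{proof}
By \eqref{eq:u} and orthogonality, $\|z-u\|^2 = \|(I-P_S)z+v_S\|^2 + \tau^{-1}\|P_S w\|^2$. Averaging $R_n^\alpha$ over $w$ with \eqref{eq:chisq} gives \eqref{eq:marginal}. For $S = S^\star$ we have $v_S = 0$, so the expression in braces is non-negative.
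\end{proof}

\subsection{Prediction loss}
\label{SS:prediction}

We turn to the numerator. Completing the square shows that, for any $z, u \in \RR^n$,
\begin{equation}
\label{eq:square}
\{g(z-u)/g(z)\}^\alpha \, g(z) = e^{-\alpha(1-\alpha)\|u\|^2/2} \, g(z-\alpha u).
\end{equation}
This suggests taking $z - \alpha u$ as the variable of integration.

\begin{lem}
\label{lem:numerator}
For $0 \leq d \leq \alpha(1-\alpha)/2$, put $\delta = \alpha(1-\alpha) - 2d$ and
\[ \phi_d = \{(1-\alpha)^2 + \delta(1+\tau^{-1})\}^{-1/2}. \]
Then, for every $\beta^\star$ and every $S$,
\[ \E_{\beta^\star} \int e^{d\|u\|^2} R_n^\alpha \, d\Pi_S \leq \phi_d^{|S|}, \]
with equality if $\delta = 0$ or $v_S = 0$.
\end{lem}

\begin{proof}
Let $\eta = z - \alpha u$, with $u$ as in \eqref{eq:u}. For fixed $w$, the map $z \mapsto \eta$ is affine. Its linear part is $I - \alpha P_S$, which has determinant $(1-\alpha)^{|S|}$. By \eqref{eq:square}, the expectation in question equals
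\begin{equation}
\label{eq:substitution}
\iint e^{-\delta\|u\|^2/2} g(\eta) g(w) \, dz \, dw = (1-\alpha)^{-|S|} \iint e^{-\delta\|u\|^2/2} g(\eta) g(w) \, d\eta \, dw.
\end{equation}
On the right, $\eta$ and $w$ are independent standard normal vectors. Substituting $z = \eta + \alpha u$ in \eqref{eq:u} gives $(1-\alpha)P_S u = P_S(\eta + \tau^{-1/2}w)$. Therefore
\[ \|u\|^2 = \|v_S\|^2 + \frac{1+\tau^{-1}}{(1-\alpha)^2} \, V, \qquad V \sim \chisq(|S|). \]
Drop $\|v_S\|^2$ and apply \eqref{eq:chisq} to get the claim.
\end{proof}

Observe that $\phi_d$ is continuous and strictly increasing in $d$, starting from
\[ \phi_0 = \{(1-\alpha)(1+\alpha/\tau)\}^{-1/2}. \]
Fix any constant $\phi \geq 1$ with $\phi > \phi_0$ and, following \citet{mmw}, define
\[ \zeta_n = \frac{\binom{p}{s^\star}}{f_n(s^\star)} \sum_{s=0}^R \phi^s f_n(s), \qquad B_t = \{\beta \in \RR^p : \|X(\beta-\beta^\star)\|^2 > t\}. \]
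We can now prove the main theorem.

\begin{thm}
\label{thm:main}
There is a constant $d = d(\alpha,\tau,\phi) > 0$ such that, for all $n$, all $t > 0$, and all $\beta^\star$ with $|S_{\beta^\star}| = s^\star \leq R$,
\begin{equation}
\label{eq:tail}
\E_{\beta^\star}\{\Pi^n(B_t)\} \leq \zeta_n \, e^{cs^\star - dt/\sigma^2}.
\end{equation}
Consequently, if $\eps_n \to \infty$ and $\log\zeta_n = O(\eps_n)$, then there is a constant $M > 0$ such that $\E_{\beta^\star}\{\Pi^n(B_{M\eps_n})\} \to 0$, uniformly over $\beta^\star$ with $|S_{\beta^\star}| = s^\star$.
\end{thm}

\begin{proof}
Choose $d > 0$ with $\phi_d \leq \phi$. The indicator of $B_t$ is at most $e^{d\|u\|^2 - dt/\sigma^2}$, so \eqref{eq:post} and Lemmas~\ref{lem:denominator} and \ref{lem:numerator} give
\[ \E_{\beta^\star}\{\Pi^n(B_t)\} \leq \frac{e^{cs^\star - dt/\sigma^2}}{\pi(S^\star)} \sum_S \pi(S) \phi^{|S|}, \]
which is \eqref{eq:tail}. Once $p \geq 2n$, we have $\zeta_n \geq \binom{p}{s^\star} \geq 2^{s^\star}$. Hence $cs^\star + \log\zeta_n \leq K\eps_n$ for some $K > 0$ and all large $n$. With $M = \sigma^2(K+1)/d$, the bound at $t = M\eps_n$ is at most $e^{-\eps_n}$.
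\end{proof}

\begin{remark}
\label{re:strength}
Theorem~\ref{thm:main} contains Theorem~1 of \citet{mmw}. There, $\zeta_n$ is defined with a constant $\phi > 1$ supplied by their numerator bound. That constant exceeds $\phi_0$, as does every constant for which their bound is valid, so it is an allowed choice here. The condition $\eps_n \to \infty$ is automatic when $s^\star \geq 1$, since then $\zeta_n \geq p$. When $s^\star = 0$, it is used tacitly in their proof and cannot be omitted. Details are in Appendix~\ref{S:claims}.
\end{remark}

\begin{remark}
\label{re:identity}
When $\delta = 0$, the proof of Lemma~\ref{lem:numerator} ends at \eqref{eq:substitution}, and yields the identity
\begin{equation}
\label{eq:identity}
\E_{\beta^\star} \int e^{\alpha(1-\alpha)\|u\|^2/2} R_n^\alpha \, d\Pi = \sum_{s=0}^R (1-\alpha)^{-s} f_n(s).
\end{equation}
This already proves Theorem~\ref{thm:main} with $\phi = (1-\alpha)^{-1}$. The rest of that proof serves only to lower $\phi$.
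\end{remark}

Two examples illustrate the growth condition. Both take $s^\star \geq 1$.

\begin{ex}
\label{ex:complexity}
Consider the complexity prior
\begin{equation}
\label{eq:complexity}
f_n(s) \propto r^s, \quad s = 0,\ldots,R, \qquad r = (bp^a)^{-1},
\end{equation}
for constants $a, b > 0$. Once $\phi r \leq 1/2$, we have $\binom{p}{s^\star} r^{-s^\star} \leq \zeta_n \leq 2\binom{p}{s^\star} r^{-s^\star}$, so $\log\zeta_n$ is of order $s^\star \log p$. This is of order $s^\star\log(p/s^\star)$ provided that $\log p = O\{\log(p/s^\star)\}$, a proviso not stated in Example~1 of \citet{mmw}. If instead $a = 0$ and $b > \phi$, then $\zeta_n \leq (1-\phi/b)^{-1} (ebp/s^\star)^{s^\star}$, and the rate $s^\star\log(p/s^\star)$ holds without the proviso.
\end{ex}

\begin{ex}
\label{ex:uniform}
If $\gamma\sigma^2 < 1-\alpha$, then $\phi_0 < 1$ and we may take $\phi = 1$. In that case $\zeta_n = 1/\pi(S^\star)$, and the tail of $f_n$ is irrelevant. For uniform $f_n$, we get $\zeta_n = (R+1)\binom{p}{s^\star} \leq \binom{p}{s^\star}^2$, so the rate is again $s^\star\log(p/s^\star)$. The original condition gives this only when $R = O\{s^\star\log(p/s^\star)\}$, because $\zeta_n \geq \phi^R$ for uniform $f_n$ and $\phi > 1$.
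\end{ex}

\subsection{Effective dimension}
\label{SS:dimension}

The remaining results are supplements to Theorem~\ref{thm:main}. In all of them, $f_n$ is the prior \eqref{eq:complexity} with $a > 0$, we assume $s^\star \geq 1$, and $C > 1 + a^{-1}$ is a fixed constant. Convergence is uniform over the $\beta^\star$ with $|S_{\beta^\star}| = s^\star$ that meet the stated conditions.

\begin{thm}
\label{thm:dim}
$\E_{\beta^\star}\{\Pi^n(\beta : |S_\beta| \geq Cs^\star)\} \to 0$.
\end{thm}

\begin{proof}
Use Lemma~\ref{lem:denominator}, and Lemma~\ref{lem:numerator} with $d = 0$. Once $\phi_0 r \leq 1/2$, the expectation is at most
\[ e^{cs^\star} \binom{p}{s^\star} r^{-s^\star} \sum_{s \geq Cs^\star} (\phi_0 r)^s \leq 2\{e^c p \, r^{-1} (\phi_0 r)^C\}^{s^\star}. \]
The quantity in braces is $O(p^{1+a-aC})$, which vanishes.
\end{proof}

Theorem~2 of \citet{mmw} leaves $C$ unspecified. Its proof asserts that $C > a^{-1}$ suffices, which we do not claim. Our threshold has the same form as that in \citet[][Theorem~3]{liu.martin.shen}.

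\subsection{Other loss functions}
\label{SS:other}

Define the smallest sparse singular value $\kappa(s) = \inf\{\|X\beta\|/\|\beta\| : 0 < |S_\beta| \leq s\}$, and put $\kappa_n = \kappa((C+1)s^\star)$. The passage from prediction to estimation is the same as in \citet{mmw}.

\begin{thm}
\label{thm:l2}
If $\kappa_n > 0$, and $\eps_n$ and $M$ are as in Theorem~\ref{thm:main}, then
\[ \E_{\beta^\star}\{\Pi^n(\beta : \|\beta-\beta^\star\|^2 > M\eps_n/\kappa_n^2)\} \to 0. \]
\end{thm}

\begin{proof}
If $|S_\beta| < Cs^\star$, then $\|X(\beta-\beta^\star)\| \geq \kappa_n\|\beta-\beta^\star\|$. So the event is contained in $B_{M\eps_n} \cup \{|S_\beta| \geq Cs^\star\}$, and Theorems~\ref{thm:main} and \ref{thm:dim} apply.
\end{proof}

\subsection{Model selection}
\label{SS:selection}

The substitution also gives the selection results in the corrected form appended to the arXiv version of \citet{mmw}. The comparison through $S \cap S^\star$ and the counting argument below are taken from those corrections.

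\begin{thm}
\label{thm:selection}
If $s^\star = o(p^a)$, then $\E_{\beta^\star}\{\Pi^n(\beta : S_\beta \supsetneq S^\star)\} \to 0$. If, in addition, $\kappa_n > 0$ and
\begin{equation}
\label{eq:betamin}
\min_{j \in S^\star} |\beta_j^\star|^2 \geq \frac{2A\sigma^2 \log p}{\alpha(1-\alpha)\kappa_n^2}
\end{equation}
for a constant $A > 1+a$, then $\E_{\beta^\star}\{\Pi^n(\beta : S_\beta = S^\star)\} \to 1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:dim}, only models with $|S| \leq Cs^\star$ matter. For such an $S$, let $k = |S \setminus S^\star|$, $m = |S^\star \setminus S|$, and $T = S \cap S^\star$, and put $\tilde u = (P_S - P_T)z - v_S$. Then
\[ \|(I-P_S)z + v_S\|^2 = \|z-\tilde u\|^2 - \|P_T z\|^2, \qquad \|(I-P_{S^\star})z\|^2 \leq \|z\|^2 - \|P_T z\|^2. \]
So \eqref{eq:marginal} gives $D_n(S)/D_n(S^\star) \leq e^{c(m-k)}\{g(z-\tilde u)/g(z)\}^\alpha$. Apply \eqref{eq:square}, use $\|\tilde u\| \geq \|v_S\|$, and substitute $\eta = z - \alpha\tilde u$, which has determinant $(1-\alpha)^k$. Since $D_n \geq \pi(S^\star)D_n(S^\star)$, we obtain
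\[ \E_{\beta^\star}\{\Pi^n(\beta : S_\beta = S)\} \leq \frac{\pi(S)}{\pi(S^\star)} \, e^{c(m-k)} (1-\alpha)^{-k} \, e^{-\alpha(1-\alpha)\|v_S\|^2/2}. \]
Now $\sigma v_S = Xh$ for a vector $h$ that is supported on $S \cup S^\star$ and agrees with $\beta^\star$ on $S^\star \setminus S$. By \eqref{eq:betamin}, the last factor is at most $p^{-Am}$. For $m = 0$, this bound holds without \eqref{eq:betamin}.

The models with a given $(k,m)$ have size $s = s^\star + k - m$, and the sum of $\pi(S)/\pi(S^\star)$ over them is
\[ \frac{\binom{s^\star}{m}\binom{p-s^\star}{k}\binom{p}{s^\star}}{\binom{p}{s}} \, r^{k-m} = \binom{s}{k}\binom{p-s}{m} r^{k-m} \leq (Cs^\star)^k p^m r^{k-m}. \]
Their total expected posterior probability is therefore at most $x^k y^m$, where
\[ x = \frac{Ce^{-c}s^\star}{(1-\alpha)bp^a} \to 0, \qquad y = be^c p^{1+a-A} \to 0. \]
Summing over $k \geq 1$ with $m = 0$ proves the first claim. Summing over all $(k,m) \neq (0,0)$ proves the second.
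\end{proof}

\section{Discussion}
\label{S:discuss}

Identity \eqref{eq:identity} measures the cost of using the data twice. For a data-free prior, its right-hand side would be 1. Centering on least squares multiplies the contribution of each model by $(1-\alpha)^{-1}$ per fitted coefficient, whatever the design, the signal, or the prior spread. The identity also shows where $\alpha < 1$ enters the argument: at $\alpha = 1$, the substitution is singular.

Little of the prior's particular form is used. The bound \eqref{eq:tail} holds for any data-free $\pi$ supported on full-rank models, with $\zeta_n = \sum_S \pi(S)\phi^{|S|}/\pi(S^\star)$. Moreover, the substitution is made for fixed $w$, so \eqref{eq:identity} holds whenever the conditional prior is a data-free distribution translated by $\hat\beta_S$. The argument does rely on normal errors with known variance, which are also assumed in the original theorem.

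\appendix

\section{Justification of claims in Remark~\ref{re:strength}}
\label{S:claims}

\emph{The H\"older constant.} In units where $\sigma = 1$, the constant obtained in Appendix~A.1 of \citet{mmw} satisfies $\phi^2 = (1+q\tau)^{1-1/q}$. Here $q$ is the exponent conjugate to some $h \in (1, \alpha^{-1})$, so $q > (1-\alpha)^{-1}$. (Their text prints $q$ as its reciprocal. It also has an extra factor $\sigma^{-2}$ in $\phi^2$, although the standardized problem depends on $(\gamma,\sigma)$ only through $\tau$.) With $x = \tau/(1-\alpha)$, the weighted arithmetic--geometric mean inequality gives
\[ \phi_0^2 = \frac{x}{\alpha + (1-\alpha)x} \leq x^\alpha < (1+q\tau)^{1-1/q} = \phi^2. \]

\medskip

\emph{Any other valid constant.} In our notation, Lemma~2 of \citet{mmw} asserts that there are $d_1 > 0$ and $\phi > 1$, depending only on $(\alpha,\gamma,\sigma)$, such that
\[ \E_{\beta^\star} \int_{\{\|u\|^2 > t\}} R_n^\alpha \, d\Pi \leq e^{-d_1 t} \sum_S \pi(S)\phi^{|S|}, \qquad t > 0. \]
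Suppose this holds. Take $\beta^\star = 0$, a design of rank at least $s$, and $f_n$ a point mass at $s$. Choose $d > 0$ with $2d \leq \min\{d_1, \alpha(1-\alpha)\}$. Multiply the last display by $d \, e^{dt}$ and integrate over $t > 0$. Since every $v_S$ is zero, the equality case of Lemma~\ref{lem:numerator} gives
\[ \phi_d^s - \phi_0^s \leq \frac{d}{d_1-d} \, \phi^s \leq \phi^s. \]
Because $\phi_d > \phi_0$, letting $s \to \infty$ forces $\phi \geq \phi_d > \phi_0$.

\medskip

\emph{The case $s^\star = 0$.} Let all columns of $X$ equal the same non-zero vector, and let $f_n(0) = f_n(1) = 1/2$. Then $\zeta_n = 1+\phi$, so $\log\zeta_n = O(\eps_n)$ holds with $\eps_n = 1$. All non-empty models have the same rank-one projection, so by \eqref{eq:u} the quantity $\E_0\{\Pi^n(B_M)\}$ does not depend on $n$. It is positive for every $M$, since the posterior has a non-degenerate normal component. Thus the conclusion can fail without $\eps_n \to \infty$.

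\end{document}
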